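\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\sT}{\mathsf T}
\newcommand{\sF}{\mathsf F}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\cpc}{Cap}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[The cost of transference]{The cost of transference\\ for random matrices with given margins}
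\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $m\times n$ matrix with i.i.d.\ entries, conditioned on its row and column sums, can be compared with a tilted matrix that has independent entries. For tame margins, the transference principle of Lyu and Mukherjee makes this comparison at a multiplicative cost of $\exp(O((m\sqrt n+n\sqrt m)\log^2 mn))$. We prove that the optimal cost is $\ee^{O(m+n)}\sqrt{m^nn^m}$. This holds for every lattice base measure and every base measure with bounded tilted densities, as soon as $\min(m,n)$ exceeds a constant. No condition on the aspect ratio or on gaps in the support is needed.

For base measures within a constant factor of a log-concave one, we also remove tameness. We determine the cost up to $\ee^{O(m+n)}$ for all sizes, margins and sets of omitted entries, in terms of weighted forests in $K_{m,n}$. Examples show that the base measure and the margin cannot both be arbitrary. As applications, we couple the two matrices so that they differ in $O(m\sqrt n+n\sqrt m)$ entries on average, and we prove the exactly conditioned case of a conjecture of Lyu and Mukherjee on singular values.
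\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Conditioning a random matrix on its row and column sums produces many classical ensembles, including uniform contingency tables, bipartite graphs with given degrees, and random doubly stochastic matrices. Lyu and Mukherjee \cite{LM} study such a matrix $X$ for a general entry distribution. Their central result, the transference principle, bounds probabilities for $X$ by a multiple of the corresponding probabilities for a matrix $Y$ with independent entries. The multiple decides which properties of $Y$ pass to $X$. This paper addresses the following question:
\[
\textit{What is the smallest factor that one must pay to pass from $Y$ to $X$?}
\]

\subsection{The tilted and the conditioned model}

Let $\G=\Z$ (the \emph{lattice case}) or $\G=\R$ (the \emph{continuous case}), with counting or Lebesgue measure $\zeta$. The \emph{base measure} $\mu$ has a Borel density $p$ with respect to $\zeta$ and is not a point mass. We assume that $\psi(\theta)=\log\int \ee^{\theta y}\,d\mu(y)$ is finite on an interval with nonempty interior $\Theta^\circ$.

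Put $d=m+n$. We regard the cells $E=[m]\times[n]$ as the edges of $K_{m,n}$, whose $d$ vertices are the rows and columns. The map $M:\R^E\to\R^d$ sends a matrix to its row and column sums. Vectors indexed by a subset of $E$ are extended by zero.

Throughout, the margin $b=(\mathbf r,\mathbf c)\in\G^d$ is assumed to have a maximum likelihood estimate. This means that there are $\theta_{ij}=\alpha_i+\beta_j\in\Theta^\circ$ for which the \emph{typical table} $z=(\psi'(\theta_e))_{e\in E}$ satisfies $Mz=b$. The \emph{tilted model} $Y$ has independent entries $Y_e$ with
\[
\text{density }\ \pi_e(y)=\ee^{\theta_ey-\psi(\theta_e)}p(y),\qquad \text{mean }\ z_e,\qquad \text{variance }\ \sigma_e^2=\psi''(\theta_e).
\]
For a compact interval $I\subset\Theta^\circ$, the margin is \emph{$I$-tame} if every $\theta_e$ lies in $I$. The $\delta$-tame margins of \cite{LM} are $I$-tame for an interval that depends only on $\mu$ and $\delta$.

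Let $H\subseteq E$. A nonempty fiber $\{y\in\G^H:My=w\}$ is parametrized by its coordinates outside a maximal forest of $H$. We give it the product measure of $\zeta$ in these coordinates. Since $M$ is totally unimodular, this measure does not depend on the forest. Define
\begin{equation}\label{eq:f}
f_H(w)=\int_{\{y\in\G^H:\,My=w\}}\ \prod_{e\in H}\pi_e(y_e).
\end{equation}
This is a density of $MY_H$, and in the lattice case it equals $\P(MY_H=w)$. Under the hypotheses of our theorems we will show that $0<f_E(b)<\infty$. The \emph{conditioned model} $X$ has density $\prod_e\pi_e(y_e)/f_E(b)$ on the fiber $\{My=b\}$. This density is proportional to $\prod_ep(y_e)$, so the law of $X$ is a version of the conditional law $\lambda_{\mathbf r,\mathbf c}$ of \cite{LM}.

\subsection{Transference principles}

Call $H\subseteq E$ \emph{admissible} if we are in the lattice case or if $H$ contains a spanning tree of $K_{m,n}$.

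\begin{definition}[Transference cost]
For admissible $H$, let $\cC(H)$ be the least constant such that
\[
\E[h(X_{E\setminus H})]\le\cC(H)\,\E[h(Y_{E\setminus H})]\qquad\text{for all measurable $h\ge0$}.
\]
Also let
\[
\cV(H)=\sum_{F\subseteq H}\ \prod_{e\in F}\sigma_e^2,
\]
where $F$ runs over spanning trees of $K_{m,n}$ in the continuous case, and over all forests, including the empty one, in the lattice case.
\end{definition}

The last row and column form a spanning tree $T_0$. The strong transference principle for general base measures \cite[Thm.~1.14]{LM} states that tame margins satisfy
\begin{equation}\label{eq:LM}
\log\cC(T_0)\le C\,(m\sqrt n\log n+n\sqrt m\log m)\log mn .
\end{equation}
It assumes that the tilted densities are bounded, that the support of $\mu$ is an interval of $\G$, and that $m$ and $n$ are large and polynomially related. For counting measure on an interval and for Lebesgue measure on $\R_{\ge0}$, the bound improves to $C(m+n)\log(m+n)$ \cite[Thm.~1.13]{LM}. Our first theorem gives the true cost, including its leading constant.

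\begin{theorem}[Arbitrary base measure]\label{thm:tame}
Let $I\subset\Theta^\circ$ be a compact interval. In the lattice case, assume that the differences of points of $\operatorname{supp}\mu$ generate $\Z$. In the continuous case, assume that $\ee^{\theta y}p(y)$ is bounded on $I\times\R$. There are $n_0$ and $C$, depending only on $\mu$ and $I$, such that the following hold for all $m,n\ge n_0$ and all $I$-tame margins.
\begin{enumerate}
\item[(i)] For every spanning tree $T$, and in particular for $T_0$,
\[
\Bigl|\log\cC(T)-\tfrac12(m\log n+n\log m)\Bigr|\le C(m+n).
\]
\item[(ii)] For every admissible $H$, we have $\cC(H)\le C^{m+n}\sqrt{\cV(E)/\cV(H)}$.
\end{enumerate}
One may take $n_0=1$ if $\operatorname{supp}\mu$ is an interval of $\Z$, or if $\G=\R$ and $p$ is locally bounded away from zero in the interior of the convex hull of $\operatorname{supp}\mu$.
\end{theorem}

The lattice assumption is only a normalization, since it can be arranged by an affine change of variable. For square matrices, the theorem replaces the exponent $O(n^{3/2}\log^2n)$ in \eqref{eq:LM} by $n\log n+O(n)$.

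Tameness excludes sparse margins, margins with very large entries, and margins beyond the phase transitions described in \cite{LM}. Our second theorem covers all of these. Call $\mu$ \emph{$K$-log-concave} if $q\le p\le Kq$ for a log-concave function $q$ on $\G$. (On $\Z$, log-concavity includes the requirement that the support be an interval.) For instance, any positive weights on a finite interval of $\Z$ have this property for some $K$.

\begin{theorem}[Arbitrary margin]\label{thm:all}
Let $\mu$ be $K$-log-concave. There is $C=C(K)$ such that for all $m,n\ge1$, all margins and all admissible $H$,
\[
C^{-(m+n)}\sqrt{\frac{\cV(E)}{\cV(H)}}\ \le\ \cC(H)\ \le\ C^{m+n}\sqrt{\frac{\cV(E)}{\cV(H)}} .
\]
\end{theorem}

These formulas yield bounds in which the margin does not appear.

\begin{corollary}[Uniform bounds]\label{cor:uniform}
Assume the hypotheses of Theorem \ref{thm:tame} or of Theorem \ref{thm:all}, and let $C$ depend on the same quantities as there.
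\begin{enumerate}
\item[(i)] If the spanning tree $T$ maximizes $\prod_{e\in T}\sigma_e$, then $\cC(T)\le C^{m+n}\sqrt{m^nn^m}$.
\item[(ii)] There are admissible sets $H_{d-1}\subset H_d\subset\dots\subset H_{mn}=E$ with $|H_N|=N$ and
\[
\cC(H_N)\le(Cmn/N)^{(m+n)/2}.
\]
\end{enumerate}
\end{corollary}

Thus omitting a suitable fixed fraction of the entries lowers the cost to $\ee^{O(m+n)}$.

\subsection{Applications of the general results}

\begin{corollary}[Coupling]\label{cor:coupling}
In the setting of Corollary \ref{cor:uniform}, there is a coupling of $X$ and $Y$ with
\[
\E\,\#\{e:X_e\ne Y_e\}\le C\,(m\sqrt n+n\sqrt m).
\]
\end{corollary}

This order is optimal for tame margins and boundedly supported $\mu$. Indeed, each row sum of $Y$ then misses its target by order $\sqrt n$ on average, and each column sum by order $\sqrt m$.

The limiting singular value distribution of $Y-z$ is identified in \cite[Thm.~1.33]{LM}, and is transferred there to $X-z$ when $\mu$ is sub-Gaussian. Conjecture 2.2 of \cite{LM} asserts that this assumption can be dropped. We prove the conjecture for exact conditioning.

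\begin{corollary}[Singular values]\label{cor:ESD}
In the setting of Theorem \ref{thm:tame}, let $n\to\infty$ with $m/n\to\kappa\in(0,\infty)$. If the empirical singular value distribution of $n^{-1/2}(Y-z)$ converges weakly in probability to a deterministic law, then that of $n^{-1/2}(X-z)$ converges to the same law.
\end{corollary}

\subsection{Organization of the paper}
Section \ref{sec:background} discusses earlier work and the method, and Section \ref{sec:examples} gives examples. Sections \ref{sec:lower} and \ref{sec:upper} bound the density \eqref{eq:f} from below and from above. The two theorems are proved in Section \ref{sec:main} and the corollaries in Section \ref{sec:applications}. Section \ref{sec:conclusion} lists what remains open.

\section{Background and discussion}\label{sec:background}

\subsection{Enumeration and volume estimates}
Integrating out the coordinates in $H$ shows that the law of $X_{E\setminus H}$ has density $f_H(b-M\,\cdot\,)/f_E(b)$ with respect to the law of $Y_{E\setminus H}$. Hence
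\begin{equation}\label{eq:cost}
\cC(H)=\frac{\esssup f_H(b-MY_{E\setminus H})}{f_E(b)} .
\end{equation}
The main task is therefore a lower bound on $f_E(b)$, the density of the margin of $Y$ at its own mean. In both theorems we obtain $f_E(b)=\ee^{O(d)}\cV(E)^{-1/2}$. This is a form of the maximum entropy Gaussian approximation of Barvinok and Hartigan \cite{BH10}.

For particular base measures, estimates of this kind are known, and some are much more precise. Asymptotic formulas for contingency tables \cite{BH12} and bipartite graphs \cite{IM} cover well-behaved margins with comparable $m$ and $n$. Barvinok and Rudelson \cite{BR} estimate the volume of any bounded polyhedron in standard form up to a factor exponential in the number of equations. Their result contains our estimate of $f_E(b)$ for Lebesgue measure on $\R_{\ge0}$. Lower bounds on the number of tables with arbitrary margins were given by Barvinok \cite{Bar} and by Br\"and\'en, Leake and Pak \cite{BLP}, and were recently extended to totally unimodular polytopes by Leake and Mohammadi Yekta \cite{LY}. Transference for doubly stochastic matrices goes back to Chatterjee, Diaconis and Sly \cite{CDS}. Duan, Lyu and Powell \cite{DLP} develop it for Poisson entries. All of these base measures are log-concave.

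Theorem \ref{thm:all} does not reduce to the log-concave case by comparing $p$ with $q$, because that comparison loses a factor $K^{mn}$. Our argument reduces the loss to $C^{m+n}$.

\subsection{The method}
We write each entry law as a mixture of a simple law with the same mean, its \emph{core}, and a remainder. Entries drawn from the remainder are revealed in random order. Each revealed value disturbs the margin, and we cancel the disturbance by shifting the target means of the other entries along an electrical flow. The expected energy of this flow is controlled by the leverage of the entry. Leverages sum to at most $d$, and the procedure runs for a bounded time, so its total cost in relative entropy is $O(d)$. What is left is a system of cores, which can be estimated directly.

Extracting a simple component is a classical device for local limit theorems; see McDonald \cite{McD}. Least-squares compensation and the freezing of coordinates are borrowed from discrepancy theory \cite{BDGL,LoM}. For lattice cores we use an inequality of Anari and Oveis Gharan \cite{AO}, and a count of forests in the spirit of Kostochka \cite{Kos}. The upper bound rests on \cite{LPP} in the continuous case and follows the pattern of Ball's cube slicing argument \cite{Ball} in the lattice case.

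\section{Examples}\label{sec:examples}

\begin{example}[Standard base measures]
Theorem \ref{thm:all} applies to the Gaussian, Poisson, binomial, counting, Lebesgue and Laplace measures, and to Gamma measures of shape at least one. It still applies after the density is multiplied by any function bounded away from $0$ and $\infty$. If $\psi''$ is nondecreasing, sort the row and column sums increasingly. Then $\alpha$ and $\beta$ are nondecreasing, so each cell outside $T_0$ has the smallest variance on the cycle that it forms with $T_0$. Hence Corollary \ref{cor:uniform}(i) holds with $T=T_0$. For uniform contingency tables, this bound does not depend on the total sum.
\end{example}

The next two examples show that Corollary \ref{cor:uniform}(i) fails if both the base measure and the margin are arbitrary.

\begin{example}[Gaps and sparse margins]
Let $\mu$ be counting measure on $\{0,2,5\}$, let $m=n$ be large, and let all line sums equal $5$. Then $\ee^{2\theta_e}\asymp1/n$, so $\pi_e(5)\asymp n^{-5/2}$ and $\pi_e(0)=1-O(1/n)$. The matrix $X/5$ is a uniform permutation matrix, and $f_E(b)=\ee^{O(n)}n^{-3n/2}$. By averaging, every spanning tree $T$ meets some permutation matrix in at most one cell. So \eqref{eq:cost} gives $\cC(T)\ge\ee^{-O(n)}n^{3n/2}$.
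\end{example}

\begin{example}[Unbounded cost at a fixed size]
Let $p(y)=(y+1)^{-1/4}$ on $\Z_{\ge0}$, let $m=n=2$, and let all line sums equal $N$. The common entry law satisfies $\pi(y)\asymp N^{-3/4}(y+1)^{-1/4}$ for $0\le y\le N$. Therefore $f_E(b)=\sum_y\pi(y)^2\pi(N-y)^2\asymp N^{-3}$. For every spanning tree, $\cC(T)\ge\pi(N)\pi(0)^2/f_E(b)\asymp\sqrt N$.
\end{example}

\section{Proof of the lower bound on the margin density}\label{sec:lower}

This section does not use the exponential family. Fix $K\ge1$. The positive constants $c,C$ depend only on $K$. Given \emph{scales} $\sigma_e>0$, define $\cV$ as before, and put
\[
t_e=\begin{cases}\min(1,\sigma_e^2)&\text{if }\G=\Z,\\ 1&\text{if }\G=\R,\end{cases}
\qquad s_e=\sigma_e\sqrt{t_e},\qquad \|x\|^2=\sum_e\frac{x_e^2}{\sigma_e^2}.
\]
For weights $u$ on $G\subseteq E$, let $\sF_G(u)$ and $\sT_G(u)$ be the sums of $\prod_{e\in F}u_e$ over all forests and over all maximal forests of $G$, respectively. We write $D(\cdot\Vert\cdot)$ for relative entropy, and often bound it by the $\chi^2$ divergence. For real $v$, let $[v]$ be the random variable with values in $\{\lfloor v\rfloor,\lceil v\rceil\}$ and mean $v$. Different roundings are independent.

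\begin{definition}[Cores]
A \emph{core} with mean $z$ and scale $\sigma$ is the law of one of the following variables. Here $V$ is uniform on $[z-\lambda,z+\lambda]$ for some $\lambda\in[\sigma/K,\sigma]$.
\begin{enumerate}
\item[(a)] \emph{Continuous} ($\G=\R$): the variable $V$.
\item[(b)] \emph{Wide} ($\G=\Z$, $\sigma\ge1$): the variable $[V-\frac12]+[\frac12]$.
\item[(c)] \emph{Narrow} ($\G=\Z$, $\sigma\le K$): the variable $[k+p_+]+[-p_-]$, where $k\in\Z$, $p_\pm\in[0,\frac12]$, $k+p_+-p_-=z$ and $t/K\le\max(p_+,p_-)\le Kt$.
\end{enumerate}
\end{definition}

A core $\nu$ is supported within distance $C\sigma/\sqrt t$ of $z$. Moreover, there is a function $g$ with
\begin{equation}\label{eq:score}
\int g\,d\nu=0,\qquad\int yg(y)\,d\nu(y)=1,\qquad|g|\le C/s,\qquad\int g^2\,d\nu\le C/\sigma^2 .
\end{equation}
To see this, let $W=V$ in (a) and (b), and let $W$ be the summand of larger variance in (c). Take for $g$ the conditional expectation of $(W-\E W)/\Var W$ given the core variable.

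In order to handle gaps in the support, we allow dependence within small blocks of edges. The function $f_G$ is then defined as in \eqref{eq:f}, using the product of the block densities.

\begin{prop}[Lower bound]\label{prop:lower}
There is $\tau=\tau(K)>0$ with the following property. Let an admissible set $G$ be partitioned into blocks $B$ of at most $K$ edges, with $\sigma_e=1$ on every block that is not a single edge. Let $Y_B$ be independent vectors with densities $\pi_B$ on $\G^B$ such that
\[
\E Y_e=z_e,\qquad\Var Y_e\le K\sigma_e^2,\qquad\pi_B\ge K^{-1}\nu_B ,
\]
where $\nu_B$ is a product of cores $\nu_e$ with means $z_e$ and scales $\sigma_e$. If $|x^0_e|\le\tau s_e$ for all $e\in G$ and $w=M(z+x^0)\in\G^d$, then
\[
\log f_G(w)\ge-\tfrac12\log\cV(G)-C(d+\|x^0\|^2).
\]
\end{prop}

\subsection{Three lemmas}
For $G\subseteq E$, normalize volume on $M\R^G$ so that $M[0,1]^F$ has volume one for every maximal forest $F$ of $G$. Put $|w|_G=\min\{\|x\|:x\in\R^G,\ Mx=w\}$. Then $|Mx|_G$ is the length of the orthogonal projection of $(x_e/\sigma_e)_e$ onto a subspace of dimension less than $d$. Consequently, for independent variables $W_e$, $e\in G$,
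\begin{equation}\label{eq:proj}
\Var W_e\le\sigma_e^2\ \text{ for all $e$}\quad\Longrightarrow\quad\E|M(W-\E W)|_G^2\le d .
\end{equation}

\begin{lemma}\label{lem:entropy}
Let $Z$ have a log-concave density $f$ on $M\R^G$, and let $Z'$ be a bounded random vector in $M\R^G$ with a bounded density and mean $w$. Then
\[
\log f(w)\ge-D(Z'\Vert Z)-\tfrac12\E|Z'-w|_G^2-\tfrac12\log\sT_G(\sigma^2)-d .
\]
\end{lemma}

\begin{proof}
Let $f'$ be the density of $Z'$, and let $r=\dim M\R^G$. By the Cauchy--Binet formula,
\[
\varphi(y)=(2\pi)^{-r/2}\,\sT_G(\sigma^2)^{-1/2}\exp(-|y-w|_G^2/2)
\]
is a probability density. Jensen's inequality and the nonnegativity of relative entropy give
\[
\log f(w)\ge\E\log f(Z')=\E\log f'(Z')-D(Z'\Vert Z)\ge\E\log\varphi(Z')-D(Z'\Vert Z).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:round}
Let $U_e$ be independent integer variables on the edges of a bipartite multigraph whose vertices are the rows and columns. Let $v$ be a real vector with $w=Mv\in\Z^d$. Then
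\[
\log\P(MU=w)\ge-\sum_eD([v_e]\Vert U_e)-\frac12\sum_i\log\Bigl(1+\sum_{e\ni i}\Var[v_e]\Bigr)-Cd,
\]
where $i$ runs over all vertices.
\end{lemma}

\begin{proof}
We may assume that the relative entropies are finite. An edge with $v_e\in\Z$ can be fixed at $U_e=v_e$ and deleted. After a translation we then have $0<v_e<1$ for all $e$. We ignore isolated vertices. Write $\ent(v_e)$ for the entropy of $[v_e]$, and put $\cpc(P)=\inf_{y>0}P(y)/\prod_ey_e^{v_e}$, with the product taken over the variables of the polynomial $P$.

Let $P_i$ be the elementary symmetric polynomial of degree $w_i$ in $(y_e)_{e\ni i}$. We claim that
\begin{equation}\label{eq:cap}
\log\cpc(P_i)\ge\sum_{e\ni i}\ent(v_e)-\frac12\log\Bigl(1+\sum_{e\ni i}\Var[v_e]\Bigr)-C .
\end{equation}
In proving this, all sums and products are over $e\ni i$. By homogeneity we may scale $y$ so that the numbers $v'_e=y_e/(1+y_e)$ sum to $w_i$. With $\Delta=\sum D([v_e]\Vert[v_e'])$, we have
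\[
\log\frac{P_i(y)}{\prod y_e^{v_e}}=\sum\ent(v_e)+\Delta+\log\P\Bigl(\sum[v'_e]=w_i\Bigr).
\]
If a sum of independent Bernoulli variables has an integer mean, then that mean is a mode \cite{Dar}. By Chebyshev's inequality, the last probability is thus at least $c(1+\sum\Var[v_e'])^{-1/2}$. Since relative entropy dominates the squared Hellinger distance,
\[
\sqrt{\Var[v_e']}-\sqrt{\Var[v_e]}\le\bigl|\sqrt{v_e'}-\sqrt{v_e}\bigr|+\bigl|\sqrt{1-v_e'}-\sqrt{1-v_e}\bigr|\le\sqrt{2D([v_e]\Vert[v_e'])}.
\]
Hence $1+\sum\Var[v'_e]\le2(1+\sum\Var[v_e])(1+2\Delta)$. As $\frac12\log(1+2\Delta)\le\Delta$, the claim follows.

Anari and Oveis Gharan \cite[Thm.~1.1]{AO} prove that if $P$ and $Q$ are multilinear real stable polynomials with nonnegative coefficients $P_S$ and $Q_S$, then
\[
\sum_SP_SQ_S\ge\ee^{-\sum_e\ent(v_e)}\cpc(P)\cpc(Q).
\]
Put $\omega_e=\P(U_e=1)/\P(U_e=0)$. Let $P$ be the product of $P_i((\omega_ey_e)_e)$ over the rows, and let $Q$ be the product of $P_i(y)$ over the columns. Both are multilinear and real stable, and
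\[
\P(MU=w)\ge\prod_e\P(U_e=0)\sum_SP_SQ_S,\qquad\cpc(P)\cpc(Q)=\prod_e\omega_e^{v_e}\prod_i\cpc(P_i).
\]
Inserting \eqref{eq:cap}, in which each edge occurs at two vertices, proves the lemma.
\end{proof}

For edge weights $u$ and a vertex $i$, write $u(i)=\sum_{e\ni i}u_e$.

\begin{lemma}\label{lem:forest}
Let $t_e\in(0,1]$ for $e\in G$. There is a set $G_1\subseteq G$ that contains every edge with $t_e=1$, and there are weights $0<u_e\le t_e$ on $G_1$, such that
\[
\sum_{e\in G_1}u_e^2/t_e\le2d,\qquad\sT_{G_1}(u)\ge c^d\prod_i(1+t(i))^{1/2}.
\]
\end{lemma}

\begin{proof}
Set $u_e=1$ on a maximal forest $F_1$ of $\{e:t_e=1\}$. On the other edges of $G$, set $u_e=t_e\max_{i\in e}(1+t(i))^{-1/2}$. Then $\sum u_e^2/t_e\le2d$ and $1+u(i)\ge(1+t(i))^{1/2}$.

Give the vertices independent uniform labels $\lambda_i\in[0,1]$. Let $S_i$ be the $u$-weight of the edges from $i$ to vertices with smaller labels. If each vertex selects at most one such edge, the selected edges form a forest, and different selections give different forests. So $\sF_G(u)\ge\prod_i(1+S_i)$. Given $\lambda_i$, the variable $S_i$ has mean $a=\lambda_iu(i)$ and variance at most $a$. Splitting according to whether $S_i\ge a/2$, we get
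\[
\E\Bigl[\frac{1+a}{1+S_i}\Bigm|\lambda_i\Bigr]\le2+(1+a)\min(1,4/a)\le7.
\]
By Jensen's inequality and $\E\log\lambda_i=-1$, it follows that $\E\log(1+S_i)\ge\log(1+u(i))-1-\log7$. Therefore $\sF_G(u)\ge c^d\prod_i(1+t(i))^{1/2}$.

As long as some component has an edge cut of $u$-weight less than one, delete that cut. Let $G_1$ be the final graph. There are at most $d$ deletions, so $\sF_G(u)\le\ee^d\sF_{G_1}(u)$. No edge of $F_1$ is deleted, and hence no edge with $t_e=1$ is deleted.

Let $\phi_j$ be the total weight of the forests of $G_1$ that are $j$ edges short of maximal. Every cut in a component of $G_1$ has weight at least one, so the edges that extend such a forest have total weight at least $j/2$. Double counting gives $(j/2)\phi_j\le d\phi_{j-1}$. Thus $\sF_{G_1}(u)=\sum_j\phi_j\le\ee^{2d}\phi_0=\ee^{2d}\,\sT_{G_1}(u)$.
\end{proof}

\subsection{Systems of cores}

\begin{lemma}\label{lem:cores}
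Let $\tau=\tau(K)>0$ be sufficiently small. Let $G$ be admissible, and let $J\subseteq G$, with $J=\emptyset$ in the continuous case. Put independent variables on $G$, with arbitrary laws $\rho_e$ on $J$ and with cores of mean $z_e$ and scale $\sigma_e$ on $G\setminus J$. Suppose that $v\in\R^G$ satisfies $Mv\in\G^d$, and that $v_e=z_e+x_e$ with $|x_e|\le2\tau s_e$ for $e\notin J$. Then
\[
\log f_G(Mv)\ge-\tfrac12\log\cV(G)-C(d+\|x\|^2)-\Gamma,\qquad\Gamma=\sum_{e\in J}\bigl(D([v_e]\Vert\rho_e)+\Var[v_e]\bigr).
\]
\end{lemma}

\begin{proof}
Let $W$ be the set of edges with a continuous or wide core, and let $V=(V_e)_{e\in W}$ be the corresponding uniform variables. Let $V_e'$ be independent, with density $1+x_e(y-z_e)/\Var V_e$ relative to $V_e$. This is nonnegative for small $\tau$, and
\[
\E V'=v_W,\qquad\Var V'_e\le\sigma_e^2,\qquad D(V'\Vert V)\le C\|x\|^2.
\]
In the continuous case $f_G$ is log-concave by Pr\'ekopa's theorem. The assertion follows from Lemma \ref{lem:entropy} with $Z=MV$ and $Z'=MV'$, together with \eqref{eq:proj} and the data processing inequality.

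In the lattice case, apply Lemma \ref{lem:forest} to $G\setminus J$, with $t(i)$ computed in that graph. This gives $G_1\supseteq W$ and $u$. By the volume formula for zonotopes, the set $\cK=\{M\gamma:\gamma\in\R^{G_1},\ |\gamma_e|\le\tau u_e\}$ satisfies
\begin{equation}\label{eq:vol}
\vol\cK\ge(2\tau)^d\,\sT_{G_1}(u)\ge c^d\prod_i(1+t(i))^{1/2}.
\end{equation}

Condition on a value of $V$ for which $M(v_W-V)=M\gamma$ with $\gamma$ as above. Each core variable is now a sum of two independent roundings, which we place on two parallel edges. We apply Lemma \ref{lem:round} with the following target values.
\begin{itemize}
\item For a wide edge, use $V_e-\frac12$ and $\frac12+\gamma_e$.
\item For a narrow edge, use $k+p_+$ and $-p_-$, and add $x_e+\gamma_e$ to the one that corresponds to the larger of $p_\pm$.
\item For $e\in J$, use $v_e$.
\end{itemize}
These targets have margin $Mv$. For small $\tau$, each narrow edge satisfies $|x_e|+|\gamma_e|\le\frac12\max(p_+,p_-)$. It also has $t_e\ge\sigma_e^2/K^2$. So the relative entropies outside $J$ add up to at most $C(\|x\|^2+\sum u_e^2/t_e)\le C(\|x\|^2+d)$. The rounding variances outside $J$ at a vertex $i$ add up to at most $Ct(i)$. Averaging over $V$ gives
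\begin{equation}\label{eq:latticecore}
f_G(Mv)\ge\ee^{-C(d+\|x\|^2)-\Gamma}\ \P\bigl(M(v_W-V)\in\cK\bigr)\prod_i(1+t(i))^{-1/2}.
\end{equation}

Let $\Xi$ be uniform on $\cK$ and independent of $V$ and $V'$. The probability in \eqref{eq:latticecore} equals $\vol\cK$ times the log-concave density of $Z=MV+\Xi$ at $Mv_W$. Apply Lemma \ref{lem:entropy} on $G_1$ with $Z'=MV'+\Xi$. We have $|\Xi|_{G_1}^2\le\sum u_e^2/t_e\le2d$ and $\sT_{G_1}(\sigma^2)\le\cV(G)$. With \eqref{eq:proj}, this shows that the probability is at least $\ee^{-C(d+\|x\|^2)}\cV(G)^{-1/2}\vol\cK$. Now use \eqref{eq:vol}.
\end{proof}

\subsection{Reduction to cores}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:lower}}]
The numbers $\sigma_e,t_e,s_e$ are constant on each block, and we denote their values by $\sigma_B,t_B,s_B$. We first choose $\tau$ small in terms of $K$, and then $\varepsilon$ small in terms of $K$ and $\tau$.

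\smallskip
\textbf{1. Clocks.}
Put $\eta=1/(2K)$ and write $\pi_B=\eta\nu_B+(1-\eta)\rho_B$. Then $\rho_B$ is a probability density with mean $z_B$, and $\eta\nu_B\le\rho_B\le2\pi_B$. Give each block an independent exponential clock $\omega_B$ of rate one, and run time until $\log(1/\eta)$. Given the clocks, assign the law $\rho_B$ to $B$ if its clock rings during this period, and the law $\nu_B$ otherwise. Let $f^\omega$ denote \eqref{eq:f} for these laws. Then $f_G(w)=\E f_G^\omega(w)$.

We maintain a vector $x$, initially equal to $x^0$. A block is \emph{active} if its clock has not yet rung and $\|x_B\|_\infty\le\tau s_B$. Only coordinates in active blocks will be changed, so an inactive block stays inactive. Let $a_e$ be the column of $M$ indexed by $e$, and let $S$ be the union of the active blocks. For an active block $B$, define
\[
L_S=\sum_{e\in S}\sigma_e^2a_ea_e^\top,\qquad\ell_B=\sum_{e\in B}\sigma_e^2\,a_e^\top L_S^+a_e ,
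\]
where $+$ denotes the pseudoinverse. At all times,
\begin{equation}\label{eq:leverage}
\sum_{B\text{ active}}\ell_B=\operatorname{rank}L_S\le d .
\end{equation}
When the clock of $B$ rings, consider the state just before the ring. If $B$ is active and $\ell_B\le\varepsilon t_B$, we \emph{sample} $B$ as in Steps 2 and 3. Otherwise we \emph{skip} $B$ and leave $x$ unchanged.

\smallskip
\textbf{2. Sampling a block.}
Put $\Lambda=\tau\sigma_B/(4K\sqrt{\ell_B})$, and let $\rho'$ be $\rho_B$ conditioned on the box $\|y-z_B\|_\infty\le\Lambda$. For small $\varepsilon$ this box contains the support of $\nu_B$, so $\rho'\ge\eta\nu_B$. By Chebyshev's inequality, the mass outside the box is at most $C\ell_B\le\frac12$. By the Cauchy--Schwarz inequality, $\rho'$ has mean $z_B+\delta$ with $\|\delta\|_\infty\le C\sigma_B\sqrt{\ell_B}\le\tau s_B$. The constants $C$ here do not depend on $\varepsilon$. With $g_e$ as in \eqref{eq:score}, set
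\[
\widetilde\rho_B(y)=\rho'(y)+\nu_B(y)\sum_{e\in B}(x_e-\delta_e)g_e(y_e).
\]
For small $\tau$ the sum is at most $\eta$ in absolute value. Hence $\widetilde\rho_B$ is a probability density with mean $z_B+x_B$, and $\widetilde\rho_B\le2\rho'\le8\pi_B$. In particular, its coordinates have variance at most $C\sigma_B^2$. Bounding $D(\widetilde\rho_B\Vert\rho')$ by the $\chi^2$ divergence and adding the cost of the conditioning gives
\begin{equation}\label{eq:stepKL}
D(\widetilde\rho_B\Vert\rho_B)\le C(\|x_B\|^2+\ell_B).
\end{equation}
Draw $y_B$ from $\widetilde\rho_B$, and put $\Delta=y_B-z_B-x_B$. Then $\Delta$ is centered, and $\|\Delta\|_\infty\le\Lambda+\tau s_B\le2\Lambda$.

\smallskip
\textbf{3. Restoring the margin.}
Since $L_B\preceq\ell_BL_S$ and $\ell_B\le\frac12$, we have $L_{S\setminus B}\succeq\frac12L_S$. In particular, the vectors $a_e$ with $e\in B$ lie in $M\R^{S\setminus B}$. For $e\in B$, define $\varphi^e\in\R^{S\setminus B}$ by $\varphi^e_{e'}=\sigma_{e'}^2a_{e'}^\top L_{S\setminus B}^+a_e$. Then
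\[
M\varphi^e=a_e,\qquad\|\varphi^e\|^2=R_e:=a_e^\top L_{S\setminus B}^+a_e\le2\ell_B/\sigma_B^2 .
\]
We claim that
\begin{equation}\label{eq:flow}
|\varphi^e_{e'}|\le s_{e'}\sqrt{R_e}.
\end{equation}
The formula for $\|\varphi^e\|^2$ gives $|\varphi^e_{e'}|\le\sigma_{e'}\sqrt{R_e}$, which suffices if $t_{e'}=1$. Otherwise we are in the lattice case, where $R_e\le2\varepsilon\le1$, and $s_{e'}=\sigma_{e'}^2$. After changing the signs of the column coordinates, $L_{S\setminus B}$ is a graph Laplacian and $L_{S\setminus B}^+a_e$ is the potential of a unit current between the ends of $e$. By the maximum principle, no edge has a potential drop larger than $R_e$. So $|\varphi^e_{e'}|\le\sigma_{e'}^2R_e$, which proves \eqref{eq:flow}.

Replace $x$ by $x-\sum_{e\in B}\Delta_e\varphi^e$. This preserves the identity
\begin{equation}\label{eq:invariant}
w=\sum_{B\text{ sampled}}My_B+\sum_{B\text{ not sampled}}M(z_B+x_B).
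\end{equation}
By \eqref{eq:flow} and the choice of $\Lambda$, each coordinate $x_{e'}$ moves by at most $\tau s_{e'}$. Thus $|x_e|\le2\tau s_e$ for all $e$ at all times. Since $\Delta$ is centered, the step increases $\|x\|^2$ by at most $K\sum_{e\in B}R_e\,\E\Delta_e^2\le C\ell_B$ in conditional expectation. The span of the vectors $a_e$ over unsampled edges never changes, so these edges always form an admissible set.

\smallskip
\textbf{4. The total cost.}
Let $A$ be the sum of $\ell_B$, evaluated just before the ring, over all blocks that are active just before their clocks ring. The clocks have rate one, so \eqref{eq:leverage} gives
\[
\E A=\E\int_0^{\log(1/\eta)}\sum_{B\text{ active at time }u}\ell_B\,du\le d\log(1/\eta).
\]
From now on, $x$ denotes the final vector. Step 3 gives $\E\|x\|^2\le\|x^0\|^2+Cd$. A skipped block either was active and had $t_B<\ell_B/\varepsilon$, or has $\|x_B\|_\infty>\tau s_B$ and hence $t_B\le\tau^{-2}\|x_B\|^2$. Also, $x_B$ does not change after $B$ is sampled. Together with \eqref{eq:stepKL}, these facts yield
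\begin{equation}\label{eq:total}
\E\Bigl[\|x\|^2+\sum_{B\text{ skipped}}t_B+\sum_{B\text{ sampled}}D(\widetilde\rho_B\Vert\rho_B)\Bigr]\le C(d+\|x^0\|^2).
\end{equation}

Let $G'$ be the final set of unsampled edges. At each sampling step, integrate over $y_B$ last and use the inequality $\log\int\Phi\,d\rho_B\ge\int\log\Phi\,d\widetilde\rho_B-D(\widetilde\rho_B\Vert\rho_B)$. With Jensen's inequality for the clocks and \eqref{eq:invariant}, we obtain
\begin{equation}\label{eq:chain}
\log f_G(w)\ge\E\Bigl[\log f^\omega_{G'}\bigl(M(z+x)_{G'}\bigr)-\sum_{B\text{ sampled}}D(\widetilde\rho_B\Vert\rho_B)\Bigr].
\end{equation}

\smallskip
\textbf{5. The remaining system.}
Every block in $G'$ carries its core, except for the skipped blocks. Fix a small constant $t_0$. On a skipped block with $t_B\ge t_0$, we use $\rho_B\ge\eta\nu_B$ and lose $\log(1/\eta)\le Ct_B$ in the logarithm.

The other skipped blocks are single edges with narrow cores. Let $J$ be the set of these edges. For $e\in J$, write $v_e=z_e+x_e=k+y$, and suppose by symmetry that $y\ge0$. Since $y=p_+-p_-+x_e$ and $|x_e|\le\frac12\max(p_+,p_-)$, we have $y\le2p_+\le Ct_e$. Moreover $\rho_e(k+1)\ge\eta p_+/2$, and $\rho_e(k)\ge1-Ct_e\ge\frac12$ by Chebyshev's inequality. Therefore $D([v_e]\Vert\rho_e)+\Var[v_e]\le Ct_e$. Lemma \ref{lem:cores} and $\cV(G')\le\cV(G)$ now give
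\[
\log f^\omega_{G'}\bigl(M(z+x)_{G'}\bigr)\ge-\tfrac12\log\cV(G)-C\Bigl(d+\|x\|^2+\sum_{B\text{ skipped}}t_B\Bigr).
\]
Insert this into \eqref{eq:chain} and apply \eqref{eq:total}.
\end{proof}

\section{Proof of the upper bound on the margin density}\label{sec:upper}

We first record a continuity property.

\begin{lemma}\label{lem:lsc}
In the continuous case, if $H$ has no bridges, then $f_H$ is lower semicontinuous on $M\R^H$.
\end{lemma}

\begin{proof}
If $w_j\to w$, the fiber over $w_j$ is the translate of the fiber over $w$ by a vector $\delta^j\to0$. By continuity of translation in $L^1$, every subsequence has a further subsequence along which $\pi_e(\cdot+\delta^j_e)\to\pi_e$ almost everywhere, for each $e$. Every edge lies on a cycle, so no coordinate is constant on the fiber. The convergence therefore holds almost everywhere on the fiber, and Fatou's lemma applies.
\end{proof}

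\begin{prop}[Upper bound]\label{prop:upper}
Let the $Y_e$ be independent with densities $\pi_e$. Assume that $\pi_e\le K/\sigma_e$ in the continuous case, and that
\begin{equation}\label{eq:envelope}
\pi_e(y)\le\frac K{1+\sigma_e}\exp\Bigl(-\frac{|y-z_e|}{K(1+\sigma_e)}\Bigr),\qquad1-\max_y\pi_e(y)\ge\frac{t_e}K
\end{equation}
in the lattice case. Then $f_H(w)\le C(K)^d\,\cV(H)^{-1/2}$ for all admissible $H$ and all $w$.
\end{prop}

\begin{proof}
Consider the continuous case. Both $f_H$ and $\cV(H)$ factor over the bridges of $H$ and the components left by deleting them. So it suffices to prove $f_H\le(\sqrt2K)^r\,\sT_H(\sigma^2)^{-1/2}$ for a connected bridgeless graph $H$ with $r+1$ vertices. By \cite[Thm.~1.1]{LPP}, if independent real variables have densities at most $K$, then every $r$-dimensional orthogonal projection of their joint law has density at most $(\sqrt2K)^r$. Apply this to $(Y_e/\sigma_e)_{e\in H}$. A linear change of variables and the Cauchy--Binet formula give the required bound for almost every $w$. Lemma \ref{lem:lsc} extends it to every $w$.

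In the lattice case, choose a random forest $F\subseteq H$ with probabilities $\lambda_F=\prod_{e\in F}\sigma_e^2/\cV(H)$. Let $q_e=\P(e\in F)>0$, so that $\sum q_e\le d$. Subadditivity of entropy gives
\begin{equation}\label{eq:subadd}
\log\cV(H)=-\sum_F\lambda_F\log\lambda_F+\sum_eq_e\log\sigma_e^2\le\sum_eq_e\log(\ee\sigma_e^2/q_e).
\end{equation}
Let $\widehat\pi_e$ be the Fourier transform of $\pi_e$, a function on $\R/\Z$. We shall arrange that
\begin{equation}\label{eq:fourier}
\int_{\R/\Z}|\widehat\pi_e|^{1/q_e}\le C\sqrt{q_e}/\sigma_e .
\end{equation}

If $q_e\le\frac12$, put $k=\lfloor1/(2q_e)\rfloor\ge1/(4q_e)$. By Parseval's identity, the integral is at most the largest atom of $\pi_e^{*k}$. Kesten's inequality \cite{Kes} bounds this atom by $Ca/\sqrt{k(1-a)}$, where $a=\max\pi_e$. So \eqref{eq:fourier} follows from \eqref{eq:envelope}.

There are at most $2d$ edges with $q_e>\frac12$. On each of them, \eqref{eq:envelope} gives $\pi_e\le C\chi(\cdot-\lfloor z_e\rfloor)$, where $\chi(y)\propto\exp(-|y|/(K(1+\sigma_e)))$ is a probability distribution on $\Z$. We replace $\pi_e$ by this translate of $\chi$, at a total cost of $C^d$. Since $0\le\widehat\chi\le1$, the integral in \eqref{eq:fourier} is then at most $\chi(0)\le C/\sigma_e$, as required.

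For uniform $\vartheta\in(\R/\Z)^d$, the sums $\vartheta_i+\vartheta_j$ over the edges $ij$ of a forest are independent and uniform. Fourier inversion and H\"older's inequality give
\[
f_H(w)\le C^d\int\prod_F\Bigl(\prod_{e=ij\in F}|\widehat\pi_e(\vartheta_i+\vartheta_j)|^{1/q_e}\Bigr)^{\lambda_F}d\vartheta\le C^d\prod_e\bigl(C\sqrt{q_e}/\sigma_e\bigr)^{q_e}.
\]
Now apply \eqref{eq:subadd}.
\end{proof}

\section{Proof of the transference principles}\label{sec:main}

We will use a standard rounding fact. For $v\in\R^H$, consider the polytope of all $y\in\R^H$ with $My=Mv$ and $\lfloor v_e\rfloor\le y_e\le\lceil v_e\rceil$. The non-integer coordinates of any vertex form a forest. If $Mv$ is integral, then the vertex is integral.

\subsection{Arbitrary margins}

\begin{lemma}\label{lem:onedim}
Let $\pi$ be a $K$-log-concave probability density with mean $z$ and variance $\sigma^2>0$. After $K$ is replaced by a larger constant $K'=K'(K)$, the density $\pi$ satisfies the hypothesis of Proposition \ref{prop:upper}, and $\pi\ge\nu/K'$ for a core $\nu$ with mean $z$ and scale $\sigma$.
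\end{lemma}

\begin{proof}
Normalize $q$ to be a probability density, so that $q/K\le\pi\le Kq$. Let $L=1/\sup q$, and pick $y_0$ with $q(y_0)\ge1/(2L)$. Since $q$ has mass one, it drops below $q(y_0)/\ee$ within distance $CL$ on each side of $y_0$. Log-concavity then gives $\pi(y)\le CL^{-1}\ee^{-c|y-y_0|/L}$, and so $|z-y_0|+\sigma\le CL$. Using also $\pi\le K/L$ and Chebyshev's inequality, we find that $L\asymp\sigma$ if $\G=\R$ and $L\asymp1+\sigma$ if $\G=\Z$. This proves the required pointwise bounds on $\pi$. Every lattice core has $1-\max\nu\ge ct$, so the second part of \eqref{eq:envelope} will follow once $\nu$ is constructed.

Suppose that $\G=\Z$ and that $\sigma$ is below a small constant. Let $k$ be the integer nearest to $z$, and let $Y\sim\pi$. Then $\pi(k)\ge1-4\sigma^2$, so $q(k\pm1)\le q(k)/2$. By log-concavity, $q(k\pm j)\le2^{1-j}q(k\pm1)$ for $j\ge1$. The numbers $p_\pm=\E(Y-k)_\pm$ therefore satisfy
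\[
\pi(k\pm1)\le p_\pm\le\E(Y-k)_\pm^2\le C\pi(k\pm1)\le C\sigma^2 .
\]
In particular $\sigma^2\le\E(Y-k)^2\le C(p_++p_-)$. So $k$ and $p_\pm$ define a narrow core $\nu\le C\pi$.

In all other cases $L\asymp\sigma$. The fourth central moment is at most $C\sigma^4$, so $\E(Y-z)_\pm=\frac12\E|Y-z|\ge c\sigma$. Hence each of the two intervals $z\pm[c\sigma,C\sigma]$ has mass at least $c$, and contains a point where $\pi\ge c/\sigma$. By log-concavity of $q$, a bound $\pi\ge c/\sigma$ holds at all points of $\G$ between these two. This provides a continuous core if $\G=\R$, and a wide core if $\G=\Z$ and $\sigma$ exceeds a large constant.

It remains to treat $\G=\Z$ with $\sigma\asymp1$. Here $\pi\ge c$ on an interval of $\Z$ whose convex hull contains $[z-\lambda,z+\lambda]$, for a constant $\lambda\in(0,\frac14]$. Write $z=k+y$ with $k\in\Z$ and $|y|\le\frac12$. Take the narrow core with $p_\pm=\max(\pm y,0)$ if $|y|\ge\lambda$, and with $p_\pm=\max(\pm y,0)+\lambda$ otherwise. It is supported in that interval.
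\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:all}}]
Every tilt of $\mu$ is $K$-log-concave. By Lemma \ref{lem:onedim}, Propositions \ref{prop:lower} and \ref{prop:upper} apply, with single edges as blocks. They give $f_E(b)=\ee^{O(d)}\cV(E)^{-1/2}$ and $f_H\le C^d\cV(H)^{-1/2}$. In view of \eqref{eq:cost}, it remains to show that
\begin{equation}\label{eq:attain}
f_H(b-MY_{E\setminus H})\ge c^d\,\cV(H)^{-1/2}\quad\text{with positive probability}.
\end{equation}

In the continuous case, $Y_{E\setminus H}$ lies in any given neighborhood of $z_{E\setminus H}$ with positive probability. Since $H$ contains a spanning tree, for $y$ in a small such neighborhood we can write $b-My=M(z_H+x^0)$ with $x^0\in\R^H$, $\|x^0\|\le1$ and $|x_e^0|\le\tau s_e$. Proposition \ref{prop:lower} gives \eqref{eq:attain}.

In the lattice case, round $z_{E\setminus H}$ to a vertex $v$ of the polytope described above. Its non-integer coordinates form a forest $F$. Apply Proposition \ref{prop:lower} to $H\cup F$, with the log-concave variables $[v_e]$ on $F$. Their variances are at most one, so the forest sum of this system is at most $2^d\cV(H)$. We obtain $\E f_H(b-M[v])\ge c^d\cV(H)^{-1/2}$. The support of $\mu$ is an interval, so each value of $[v]$ is taken by $Y_{E\setminus H}$ with positive probability. This proves \eqref{eq:attain}.
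\end{proof}

\subsection{Arbitrary base measures}
Here constants depend on $\mu$ and $I$. A single entry need not have a core, since its mean may lie in a gap of the support. We show that the margin of a rectangle of bounded size does have one.

For a small constant $c_0$, put $S_0=\{y\in\G:|y|\le1/c_0,\ p(y)\ge c_0\}$. Then $\pi_e\ge c$ on $S_0$. Let $S=S_0$ in the lattice case, and let $S$ be the set of Lebesgue density points of $S_0$ in the continuous case. Choose $c_0$ so that $S$ contains points $a<\min\psi'(I)$ and $a'>\max\psi'(I)$, and so that $S-a$ generates $\Z$ in the lattice case.

Let $Q$ be a rectangle with both sides at least two. If a fiber in $\G^Q$ contains a point of $S^Q$, then it meets $S_0^Q$ in a set of positive measure. In the continuous case this is because no coordinate is constant on the fiber, so the point is a density point of each of the sets $\{y_e\in S_0\}$.

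\begin{lemma}\label{lem:rectangle}
There is $k\ge2$ with the following property. Let $Q\subseteq E$ be a rectangle with sides in $\{k,k+1\}$, and let $w\in M\G^Q$ satisfy $\|w-Mz_Q\|_\infty\le6$. Then $w=My$ for some $y\in S^Q$, and $f_Q(w)\ge c$.
\end{lemma}

\begin{proof}
Put $g=a'-a$. We first find $\xi_1,\dots,\xi_L\in\G$ such that the sets $S_l=S\cap(\xi_l-S)$ satisfy
\begin{equation}\label{eq:cover}
S_1+\dots+S_L+g\Z=\G .
\end{equation}
In the lattice case, list each number $a+y$ with $y\in S$ exactly $g$ times. The corresponding set $S_l$ contains $a$ and $y$, and \eqref{eq:cover} follows because $S-a$ generates $\Z$. In the continuous case take $\xi_l=2a$. The set $S\cap(2a-S)$ has positive measure, so Steinhaus's theorem gives \eqref{eq:cover} for large $L$.

Let $k$ be large. We may assume that $Q=[k']\times[k'']$ with $k'\le k''$. For each $l\in[L]$, reserve the following cells.
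\begin{itemize}
\item For each row $i$, a \emph{single} cell $(i,j)$, where $j\le k'$ and $j\equiv i+l\pmod{k'}$.
\item For each $j<k''$, a \emph{pair} of cells $(i,j)$ and $(i,j+1)$, where $i\equiv j+2l\pmod{k'}$.
\end{itemize}
If $k>3L$, these cells are distinct, and each line contains at most $3L$ of them.

Provisionally put $a$ in every unreserved cell, and require each pair of type $l$ to have sum $\xi_l$. By \eqref{eq:cover}, the singles can be filled from $S$ so that all row sums agree with $w$ modulo $g$. Then, for $j=1,\dots,k''-1$ in turn, choose the left entries of the $L$ pairs that start in column $j$ from $S_1,\dots,S_L$, so that this column sum agrees with $w$ modulo $g$. The right entries lie in $S$ as well. The last column then also agrees, because the row and column totals are equal.

Keep these reserved entries, and now put $z_e$ in each unreserved cell. The margin differs from $w$ by a vector whose sup norm $\delta$ is bounded independently of $k$. Any margin $(\mathbf r',\mathbf c')$ of sup norm $\delta$ is realized by the matrix with entries $r'_i/k''+c'_j/k'-(\sum_hr'_h)/(k'k'')$, which are at most $3\delta/k$ in absolute value. Applying this correction on the unreserved cells only leaves an error of at most $9L\delta/k\le\delta/2$. By iteration we obtain a real matrix $y$ with margin $w$ and with the chosen reserved entries. Its unreserved entries are $z_e+O(1/k)$, so they lie in $[a,a']$.

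On the unreserved cells, the numbers $(y_e-a)/g\in[0,1]$ have integer line sums by our choice of residues. Rounding them to $\{0,1\}$ without changing these sums gives a point of $S^Q$ with margin $w$.

This construction used only that $z_Q\in\psi'(I)^Q$. So the measure of $\{y\in S_0^Q:My=w\}$ is positive on the compact set of all $w\in M\G^Q$ within distance $6$ of $M(\psi'(I)^Q)$. It is at least one in the lattice case. In the continuous case it is lower semicontinuous, by Lemma \ref{lem:lsc} applied to the uniform density on $S_0$. Hence it is bounded below, and so is $f_Q(w)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:tame}}]
Since $I\subset\Theta^\circ$ is compact, we have $\sigma_e\asymp1$, the laws $\pi_e$ have a uniform exponential moment, and the hypothesis of Proposition \ref{prop:upper} holds. The graph $K_{m,n}$ has $m^{n-1}n^{m-1}$ spanning trees and at most $2^d$ times as many forests. Thus
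\begin{equation}\label{eq:Vtame}
\cV(E)=\ee^{O(d)}m^nn^m,\qquad\cV(T)=\ee^{O(d)}\ \text{ for every spanning tree $T$}.
\end{equation}

Let $n_0=k^2$. Divide the rows and the columns into groups of size $k$ or $k+1$. This partitions $E$ into rectangles $Q$. In each $Q$ choose a path $B$ that visits all of its rows and columns, and let $Y'_B\in\G^B$ be the unique solution of $MY'_B=MY_Q$. The vectors $Y'_B$ are independent and have bounded variances. Denote their means by $z'_B$. The density of $Y_B'$ at $y'$ is $f_Q(My')$. By Lemma \ref{lem:rectangle}, it is at least $c$ whenever $\|y'-z_B'\|_\infty\le3$. It therefore dominates a constant multiple of a product of continuous or wide cores of scale one.

The union $G$ of the paths contains a spanning tree, and $Mz'=b$. Integrating out the cells outside $G$ shows that $f_E(b)$ equals the fiber integral of the system $(Y'_B)$ at $b$. Proposition \ref{prop:lower}, with all scales equal to one, gives $f_E(b)\ge c^d(m^nn^m)^{-1/2}$. Together with Proposition \ref{prop:upper}, \eqref{eq:cost} and \eqref{eq:Vtame}, this proves (ii) and the upper bound in (i).

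For the lower bound in (i), choose $y'\in\G^G$ with $My'=b$ and $\|y'-z'\|_\infty\le1$, by rounding $z'$ if $\G=\Z$. Applying Lemma \ref{lem:rectangle} to each $w=My'_B$ produces a point of $S^E$ with margin $b$. Hence $X\in S_0^E$ with positive probability. On this event, $f_T(b-MX_{E\setminus T})=\prod_{e\in T}\pi_e(X_e)\ge c^d$. So $\cC(T)\ge c^d/f_E(b)\ge\ee^{-O(d)}\sqrt{m^nn^m}$ by Proposition \ref{prop:upper}.

Finally, suppose that $\mu$ satisfies one of the conditions stated for $n_0=1$. Then each $\pi_e$ is at least $c$ on an interval of $\G$ whose convex hull contains $[z_e-c,z_e+c]$. It dominates a constant multiple of a core, as in the last two paragraphs of the proof of Lemma \ref{lem:onedim}. The proof of Theorem \ref{thm:all} now applies for all $m,n\ge1$, and \eqref{eq:Vtame} gives (i).
\end{proof}

\section{Proof of applications}\label{sec:applications}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:uniform}}]
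For a spanning tree $T$, the number $\cV(T)$ is $\prod_{e\in T}\sigma_e^2$ or $\prod_{e\in T}(1+\sigma_e^2)$. The set of maximum spanning trees depends only on the order of the weights, so the tree in (i) maximizes $\cV$. Every forest lies in a spanning tree. Hence $\cV(E)\le m^{n-1}n^{m-1}\cV(T)$, which gives (i).

Put $r=d-1$. Each term of $\cV(H)$ uses at most $r$ edges. So if $|H|=N>r$, some $e\in H$ satisfies $\cV(H\setminus\{e\})\ge(1-r/N)\cV(H)$. Deleting such edges one at a time from $E$ gives nested sets with
\[
\frac{\cV(H_N)}{\cV(E)}\ge\binom Nr\Big/\binom{mn}r\ge\Bigl(\frac N{\ee\,mn}\Bigr)^r.
\]
These sets are admissible because $\cV(H_N)>0$, and (ii) follows.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:coupling}}]
We use Marton's sequential coupling \cite{Mar}. Write $H_j\setminus H_{j-1}=\{e_j\}$, and reveal the cells in the order $e_{mn},e_{mn-1},\dots,e_d$. At each step, use a maximal coupling of $\pi_{e_j}$ with the conditional law of $X_{e_j}$ given the earlier entries of $X$. Complete the last $d-1$ cells of each matrix according to its own law.

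Let $\Delta_j$ be the expected relative entropy of the conditional law of $X_{e_j}$ with respect to $\pi_{e_j}$. Pinsker's inequality gives $\P(X_{e_j}\ne Y_{e_j})\le\sqrt{\Delta_j}$. The chain rule gives
\[
\sum_{j>N}\Delta_j\le\log\cC(H_N)\le Cd\log(\ee\,mn/N)\qquad(N\ge d-1).
\]
Apply the Cauchy--Schwarz inequality on each range $2^{-i-1}mn<j\le2^{-i}mn$. The expected number of disagreements is at most
\[
d-1+C\sum_{i\ge0}\sqrt{2^{-i}(i+1)\,mnd}\le C'\sqrt{mnd}\le C'(m\sqrt n+n\sqrt m).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:ESD}}]
Fix an even, smooth, compactly supported function $\varphi$. For an $m\times n$ matrix $W$, put
\[
\Phi(W)=\frac1n\operatorname{tr}\varphi\left(\frac1{\sqrt n}\begin{pmatrix}0&W\\W^\top&0\end{pmatrix}\right).
\]
It suffices to show that $\Phi(X-z)$ and $\Phi(Y-z)$ concentrate around the same deterministic sequence. By interlacing, a perturbation of rank $k$ changes $\Phi$ by $O(k/n)$. Also, $\varphi$ is a difference of two convex Lipschitz functions. So $\Phi$ is a difference of two convex functions that are $O(1/n)$-Lipschitz in the Frobenius norm \cite{GZ}.

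Let $W'$ be obtained from $Y-z$ by setting to zero all entries of absolute value greater than $n^{1/4}$. Fix $\varepsilon>0$. Talagrand's inequality for convex Lipschitz functions of bounded independent variables \cite{Tal} gives
\[
\P(|\Phi(W')-\E\Phi(W')|>\varepsilon)\le C\exp(-c\varepsilon^2n^{3/2}).
\]
The entries of $Y$ have a uniform exponential moment. Hence, for large $n$, the probability that at least $\varepsilon n$ entries were altered is at most $(Cmn\,\ee^{-cn^{1/4}})^{\varepsilon n}\le\exp(-c'\varepsilon n^{5/4})$.

Let a bar denote setting the last row and column to zero, which is a perturbation of rank at most two. For large $n$ we conclude that
\[
\P\bigl(|\Phi(\overline{Y-z})-\E\Phi(W')|>C\varepsilon\bigr)\le\exp(-c_\varepsilon n^{5/4}).
\]
This event depends only on the entries outside $T_0$. By Theorem \ref{thm:tame}, the corresponding event for $X$ has probability at most $\exp(O(n\log n)-c_\varepsilon n^{5/4})\to0$. Removing the bars changes $\Phi$ by $O(1/n)$.
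\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\noindent\textbf{The linear term.}
We determine $\log\cC$ up to $O(m+n)$, and we do not identify the term of this order. When $\min(m,n)$ is bounded, it is as large as the main term of Theorem \ref{thm:tame}(i). For supports with gaps, we prove the matching lower bound on $\cC(H)$ only when $H$ is a spanning tree.

\smallskip
\noindent\textbf{Base measures with uniform transference.}
Section \ref{sec:examples} shows that Corollary \ref{cor:uniform}(i) cannot hold for all margins without some hypothesis on $\mu$. Our proof uses $K$-log-concavity only to obtain the one-dimensional properties in Lemma \ref{lem:onedim} and the fact that the support is an interval. We do not know an exact description of the base measures for which the conclusion holds.

\smallskip
\noindent\textbf{Events that are less rare.}
By the lower bound in Theorem \ref{thm:tame}, a bound valid for all events outside a spanning tree must lose a factor $\ee^{-O(m+n)}\sqrt{m^nn^m}$. The conjectures of \cite{LM} on the largest entry and on the circular law are not addressed here, nor is the approximately conditioned case of their Conjecture 2.2.

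\end{document}
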